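\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\u{{\bf u}}
\def\q{{\bf q}}
\def\cV{{\mathcal V}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cG{{\mathcal G}}
\def\cB{{\mathcal B}}
\def\cM{{\mathcal M}}
\def\cX{{\mathcal X}}
\newcommand{\mn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\sc Uniqueness and absence of contact for weak solutions of a fluid-structure interaction problem in a channel with deformable walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 2D Navier-Stokes equations in a channel whose wall is a clamped, linearly elastic or viscoelastic Koiter shell. The flow is driven by the dynamic pressure at the two ends. Muha and \v{C}ani\'c showed that this problem has a weak solution until the channel closes. We prove that the weak solution is unique, without any additional regularity assumption, that it satisfies the energy equality, and that it depends continuously on the data. We then prove that an elastic channel never closes, so that the problem is globally well posed for all data of finite energy. For square integrable pressures the width of the channel stays above $c(1+t)^{-3}$. In the viscoelastic case we obtain the same bound when the initial displacement lies in $H^3$, and global existence for generic data of finite energy.

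Uniqueness rests on the fact that every weak solution has half a time derivative in $L^2$. The bound on the width comes from a test function built from a fourth-order regularization of the slope of the wall.
\end{abstract}

\section{Introduction}

This paper concerns the uniqueness and the lifespan of weak solutions to a fluid-structure interaction (FSI) problem from hemodynamics. A viscous, incompressible fluid moves through a symmetric 2D channel under prescribed inlet and outlet dynamic pressures, and adheres to a wall modeled as a Koiter shell. Muha and \v{C}ani\'c \cite{MC} constructed a weak solution for an elastic and for a viscoelastic shell, and showed that either it is global or the walls touch. Their theorems leave two questions open: whether the solution is unique, and whether the walls can in fact touch.

Existence of weak solutions up to contact is known for many related models, see \cite{CDEG,Gr,LR}. Casanova, Grandmont and Hillairet \cite{CGH} constructed weak solutions of a 2D fluid-beam system which continue past a possible contact.

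Uniqueness is known for more regular solutions, see \cite{GH,Br,SSu,BMSS,Liu}. Schwarzacher and Sroczinski \cite{SSr} proved weak-strong uniqueness for an elastic plate. In 2D they require that, for one of the solutions, $\partial_t\u$ be square integrable in time with values in the dual of a full Sobolev space, and not only in the dual of its solenoidal subspace. This amounts to a condition on the pressure which is not known for weak solutions. Continuous dependence of weak solutions for a 2D model with different interface conditions was stated by Guidoboni, Guidorzi and Padula \cite{GGP}, but it is pointed out in \cite{SSr} that their argument needs a condition of the same kind. For a rigid body in a 2D fluid, uniqueness of weak solutions is due to Glass and Sueur \cite{GS}.

Concerning contact, Grandmont and Hillairet \cite{GH} proved that strong solutions for a damped beam in a periodic channel never reach the bottom. Conditional criteria were given in \cite{BR,BKLM}, and contact does occur under slip conditions \cite{TW}. Very recently Liu \cite{Liu} removed the damping from \cite{GH}. He treats strong solutions in a periodic channel without forcing, with initial fluid velocity, beam height and beam velocity in $H^1\times H^3\times H^1$, and he bounds the gap from below by $ce^{-Ct}$.

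For the problem of \cite{MC}, with data of finite energy and pressures in $L^2_{loc}$, we prove the following.
\begin{enumerate}
\item For both shell models the weak solution is \textbf{unique}. It is continuous in the energy space, satisfies the energy equality, and depends continuously on the data (Theorem~\ref{thm:wp}).
\item For the elastic shell the solution is \textbf{global}. If the pressures are square integrable on $(0,\infty)$, the gap is at least $c(1+t)^{-3}$ (Theorem~\ref{thm:el}).
\item For the viscoelastic shell the same holds if the initial displacement is in $H^3$. The solution is global for a dense $G_\delta$ set of finite-energy data (Theorem~\ref{thm:ve}).
\end{enumerate}
We do not decide whether a viscoelastic wall whose initial displacement is only in $H^2$ can close the channel. To our knowledge, the first statement is the first unconditional uniqueness theorem in the energy class for a Navier-Stokes fluid adhering to a moving elastic wall. The second lowers the regularity in \cite{Liu} to the energy level, allows clamped ends and forcing, and replaces the exponential bound by an algebraic one. The geometry of \cite{Liu} differs from ours; see Remark~\ref{rem:per}.

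The \textbf{main novelty} is in the uniqueness proof. As in \cite{GGP,SSr}, we compare two solutions through a change of variables which preserves the divergence. The difference of the equations then contains the time derivative of one velocity multiplied by the difference of the geometries. This is the term which calls for the pressure. We avoid the pressure by placing half of the time derivative on each factor. Half derivatives are a classical tool for parabolic equations \cite{Ka,LM}. The point here is that the fluid velocity has half a time derivative even though it is coupled to an undamped shell. This follows from a resolvent estimate in which the shell is split at its resonant frequency.

For the bound on the gap we follow \cite{GH} in testing with a Poiseuille-type field whose flux is the slope of the wall. The idea of regularizing the slope by an elliptic equation whose coefficient depends on the height $H$ is due to Liu \cite{Liu}, who uses a second-order equation with length scale $H^{2/3}$. We use a fourth-order equation with length scale $H^{3/4}$. With this choice the inertia of the shell is controlled with no loss in $\min H$, which leads to the algebraic bound.

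Sections \ref{sec:problem} and \ref{sec:weak} describe the problem and its weak solutions. Sections \ref{sec:linear} and \ref{sec:unique} prove well-posedness up to contact. Section \ref{sec:gap} reduces the absence of contact to the construction of one test function. That construction is carried out in Section \ref{sec:ve} for the viscoelastic shell and in Section \ref{sec:el} for the elastic shell.

\section{Problem description}\label{sec:problem}

By symmetry we work in the upper half of the channel. Let $\eta(t,z)$ be the displacement of the wall, and put
\[
H=R+\eta,\qquad v=\partial_t\eta,\qquad \Omega_H=\{(z,r):0<z<L,\ 0<r<H\}.
\]
For functions defined on the wall, a prime denotes $\partial_z$.

\textbf{The fluid.} The velocity $\u=(u_1,u_2)$ and the stress $\sigma=-p{\bf I}+2\mu{\bf D}(\u)$, where ${\bf D}(\u)$ is the symmetrized gradient, satisfy
\[
\rho_f(\partial_t\u+\u\cdot\nabla\u)=\nabla\cdot\sigma,\qquad\nabla\cdot\u=0\qquad\text{in }\Omega_H .
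\]
On the axis $r=0$ we have $u_2=\partial_ru_1=0$. At $z=0$ and $z=L$ we have $u_2=0$, and $p+\frac{\rho_f}2|\u|^2$ equals $P_{in}(t)$ and $P_{out}(t)$, respectively. We assume $P=(P_{in},P_{out})\in L^2_{loc}([0,\infty))$.

\textbf{The structure and the coupling.} The shell is clamped, $\eta=\eta'=0$ at $z=0,L$. On $r=H$ we require $\u=v{\bf e}_r$ and
\[
m\partial_tv+C_0\eta-C_1\eta''+C_2\eta''''+D_0v-D_1v''+D_2v''''=-\sigma(-H',1)^T\cdot{\bf e}_r .
\]
Here $m$ is the mass of the shell per unit length, and $\rho_f,\mu,m,C_0,C_1,C_2>0$. As in \cite{MC}, either $D_0,D_1,D_2>0$ (the \emph{viscoelastic case}) or $D_0=D_1=D_2=0$ (the \emph{elastic case}). The initial data are $(\u_0,v_0,\eta_0)$, and $H_0=R+\eta_0$.

\subsection{The energy of the problem}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. Let
\[
a_S(\eta,\psi)=\int_0^L(C_0\eta\psi+C_1\eta'\psi'+C_2\eta''\psi''),
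\]
and define $a_D$ in the same way with $D_i$ in place of $C_i$. The energy, the dissipation and the flux are
\[
E=\frac{\rho_f}2\|\u\|^2+\frac m2\|v\|^2+\frac12a_S(\eta,\eta),\qquad D=\mu\|\nabla\u\|^2+a_D(v,v),\qquad Q=\int_0^Hu_1\,dr .
\]
The pressure data act through $\langle F,\q\rangle=P_{in}\int_0^Rq_1(0,r)\,dr-P_{out}\int_0^Rq_1(L,r)\,dr$. Let $V_F(H)$ be the space of divergence-free $\u\in H^1(\Omega_H)^2$ with $u_1=0$ on the wall and $u_2=0$ on the rest of the boundary.

\begin{lemma}\label{lem:korn}
Let $\eta\in H^2_0(0,L)$, $H>0$ and $\u,\q\in V_F(H)$. Then
\[
2\int_{\Omega_H}{\bf D}(\u):{\bf D}(\q)=\int_{\Omega_H}\nabla\u:\nabla\q,\qquad |Q(0)|+|Q(L)|\le C(L,R)\|\nabla\u\|.
\]
\end{lemma}

\begin{proof}
Since both fields are divergence free, the two integrands differ by the Jacobians of $(u_1,q_2)$ and $(q_1,u_2)$. Extend $u_1,q_1$ by zero above the wall, and extend $u_2,q_2$ to elements of $H^1_0$ of a rectangle containing $\Omega_H$. The Jacobians then integrate to zero.

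For $0<\varrho<1$, the arc $(L\varrho\sin\theta,R-R\varrho\cos\theta)$, $0<\theta<\pi$, joins the inlet to a point above the wall. Hence $|u_1(0,R-R\varrho)|\le C\varrho\int_0^\pi|\nabla u_1|\,d\theta$. Integration in $\varrho$ bounds $|Q(0)|$ by $C\|\nabla u_1\|_{L^1((0,L)\times(0,2R))}$. The outlet is treated in the same way.
\end{proof}

\section{Weak solutions}\label{sec:weak}

\subsection{Notation and function spaces}

Let $\Omega=(0,L)\times(0,1)$, with coordinates $(z,y)$, and let $V=V_F(1)$ with the $H^1$ norm. For $\varphi\in V$ put $\gamma\varphi=\varphi_2(\cdot,1)$. Since $\varphi_2$ vanishes at $z=0,L$, the map $\gamma:V\to H^{1/2}_{00}(0,L)$ is bounded. We write $\|\cdot\|_{1/2}$ and $\|\cdot\|_{-1/2}$ for the norms of $H^{1/2}_{00}$ and of its dual. Let $A_S$ be the self-adjoint operator on $L^2(0,L)$ associated with the form $a_S$ on $H^2_0$. Since $H^{1/2}_{00}=[L^2,H^2_0]_{1/4}$ \cite[Ch.~1, \S11]{LM}, we have
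\begin{equation}\label{spectral}
\|\psi\|_{\pm1/2}\simeq\|A_S^{\pm1/8}\psi\| .
\end{equation}

Let $V_2=\{\varphi\in V:\gamma\varphi\in H^2_0\}$ with its natural norm. Put $\cV=V$ in the elastic case and $\cV=V_2$ in the viscoelastic case. Let $\cH$ be the closure of $\{(\varphi,\gamma\varphi):\varphi\in V\}$ in $L^2(\Omega)^2\times L^2(0,L)$. We also use the norm
\[
\|\varphi\|_Z=\|\varphi\|_{L^4(\Omega)}+\sup_z\|\varphi(z,\cdot)\|_{L^2(0,1)} .
\]
The Gagliardo-Nirenberg inequalities give
\begin{equation}\label{GN}
\|\varphi\|_Z\lesssim\|\varphi\|^{1/2}\|\varphi\|_{H^1}^{1/2},\qquad
\|\varphi\|_Z\lesssim\|\varphi\|_{H^{1/3}}^{3/4}\|\varphi\|_{H^1}^{1/4},\qquad
\|\psi\|_{L^4}\lesssim\|\psi\|^{1/2}\|\psi\|_{1/2}^{1/2}.
\end{equation}
In a symbol such as $L^pH^k$, the first space refers to time.

\begin{lemma}\label{lem:lift}
There is a linear map $\Lambda:H^{1/2}_{00}\to V$ with
\[
\gamma\Lambda\psi=\psi,\qquad\|\Lambda\psi\|_V\lesssim\|\psi\|_{1/2},\qquad\|\Lambda\psi\|\lesssim\|\psi\|_{-1/2}.
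\]
The space $V_2$ is dense in $V$. The fields in $V_2$ which are smooth in $y$ and equal $(0,\gamma\varphi)$ near $y=1$ are dense in $V_2$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. For $\psi=\sum_k\psi_k\sin(k\pi z/L)$ set
\[
\Lambda\psi=(\partial_y,-\partial_z)\sum_k\frac{L\psi_k}{k\pi}\cos\Big(\frac{k\pi z}L\Big)\chi\big(k(1-y)\big).
\]
Then $\|\Lambda\psi\|^2\lesssim\sum k^{-1}\psi_k^2$ and $\|\Lambda\psi\|_V^2\lesssim\sum k\psi_k^2$. If $\psi^n\in H^2_0$ tends to $\gamma\varphi$ in $H^{1/2}_{00}$, then $\varphi+\Lambda(\psi^n-\gamma\varphi)\in V_2$ tends to $\varphi$ in $V$.

For the last claim take the stream function of $\varphi\in V_2$ which vanishes at $y=0$. Extend it oddly to $y<0$ and independently of $y$ to $y>1$. The extension is in $H^2_{loc}$. Now compress it slightly in $y$ and mollify it in $y$ with an even kernel.
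\end{proof}

For $H=R+\eta>0$ with $\eta\in H^2_0$, define the Piola transform
\[
(\cP_H\varphi)(z,r)=(B_H\varphi)\Big(z,\frac r{H(z)}\Big),\qquad B_H=\begin{pmatrix}1/H&0\\ yH'/H&1\end{pmatrix}.
\]
It composes stream functions with the map $(z,r)\mapsto(z,r/H)$, and it preserves the flux and the trace on the wall. Let $\cG_H\varphi(z,y)=(\nabla\cP_H\varphi)(z,yH)$. This is a linear combination of $\nabla\varphi$, $\varphi$ and $H''\varphi$ whose coefficients are smooth functions of $(y,H,H')$. We have $\|H''\varphi\|\le\|H''\|\|\varphi\|_Z$. It follows that $\cP_H:V\to V_F(H)$ is an isomorphism and that
\begin{equation}\label{grad}
\|\cG_H\varphi\|\simeq\|\varphi\|_V,\qquad
\|\cG_H\varphi-\cG_{\tilde H}\varphi\|\lesssim\|H-\tilde H\|_{C^1}\|\varphi\|_V+\|H''-\tilde H''\|\|\varphi\|_Z ,
\end{equation}
uniformly for heights which are bounded in $H^2$ and bounded away from zero.

We say that the data have \emph{finite energy} if $\u_0=\cP_{H_0}U_0$ and $(U_0,v_0,\eta_0)$ belongs to
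\[
\cX=\{(U_0,v_0,\eta_0)\in\cH\times H^2_0:\ \min H_0>0\}.
\]
Requiring $(U_0,v_0)\in\cH$ is no restriction, because the weak formulation only sees a projection of $(U_0,v_0)$ onto $\cH$.

\subsection{Weak solution on the moving domain}

A \emph{test pair} consists of $\psi\in C^1_c([0,T);H^2_0)$ and a divergence-free field $\q\in C^1_c([0,T);H^1)$, defined on a rectangle $(0,L)\times(0,b)$ with $b>\max H$. We require $q_2=0$ on the bottom and the sides, and $\q=\psi{\bf e}_r$ on $\{r>H-\varepsilon\}$ for some $\varepsilon>0$. Put $b(\u,\q)=\frac12\int_{\Omega_H}\big((\u\cdot\nabla)\u\cdot\q-(\u\cdot\nabla)\q\cdot\u\big)$.

\begin{definition}\label{def:weak}
Let $\eta\in L^\infty H^2_0\cap W^{1,\infty}L^2$ satisfy $\eta(0)=\eta_0$ and $H>0$ on $[0,T]\times[0,L]$. In the viscoelastic case let also $v\in L^2H^2_0$. Let $\u\in L^\infty L^2\cap L^2V_F(H)$, with $\u=v{\bf e}_r$ on the wall. We call $(\u,\eta)$ a \emph{weak solution on $[0,T]$} if, for every test pair,
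\begin{equation}\label{weak}
\begin{split}
\int_0^T\Big(&-\rho_f(\u,\partial_t\q)+\rho_fb(\u,\q)+2\mu({\bf D}(\u),{\bf D}(\q))-\frac{\rho_f}2(v^2,\psi)-m(v,\partial_t\psi)\\
&+a_S(\eta,\psi)+a_D(v,\psi)-\langle F,\q\rangle\Big)dt=\rho_f(\u_0,\q(0))+m(v_0,\psi(0)).
\end{split}
\end{equation}
\end{definition}

No energy inequality is assumed. Our test pairs belong to the test space of \cite{MC}, so the solutions constructed there are weak solutions in this sense. We use the following part of \cite[Theorems 7.1 and 8.1]{MC}, numbered as in the arXiv version; see also \cite{MC2} for the compactness step.

\begin{theorem}[Muha and \v{C}ani\'c]\label{thm:MC}
In both cases, for all data of finite energy there are $T>0$ and a weak solution on $[0,T]$ such that $E(t)\le E(0)+C\|P\|^2_{L^2(0,t)}$ for almost every $t$. Here $E(0)$ is the energy of the data.
\end{theorem}

Until the end of Section~\ref{sec:unique}, constants may depend on the coefficients, on $\min H$, on the norms in Definition~\ref{def:weak}, and on $\|P\|_{L^2(0,T)}$.

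\subsection{Weak solution on a fixed, reference domain}

Put $U=\cP_H^{-1}\u$. Then $U\in L^\infty L^2\cap L^2\cV$ and $v=\gamma U$. By \eqref{GN}, $U\in L^4Z$ and $v\in L^4L^4$. By interpolation, $\eta\in C([0,T];C^1)$. Let $\omega_H(U)$ be the vorticity $\partial_zu_2-\partial_ru_1$ evaluated at $(z,yH)$, and define
\begin{gather*}
M_H=\rho_fHB_H^TB_H,\qquad a_H(U,\varphi)=\mu\int_\Omega H\,\cG_HU:\cG_H\varphi,\\
n_H(U,\varphi)=\rho_f\int_\Omega\omega_H(U)\big(U_1\varphi_2-(U_2-yv)\varphi_1\big)-\frac{\rho_f}2(v^2,\gamma\varphi).
\end{gather*}
The matrix $M_H$ is positive definite and is a smooth function of $(y,H,H')$. The functional $\langle F,\varphi\rangle:=\langle F,\cP_H\varphi\rangle$ does not depend on $H$. H\"older's inequality gives
\begin{equation}\label{nbound}
|n_H(U,\varphi)|\lesssim\|U\|_V(\|U\|_Z+\|v\|)\|\varphi\|_Z+\|v\|_{L^4}^2\|\varphi\|_V .
\end{equation}

\begin{lemma}\label{lem:ref}
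Let $(\u,\eta)$ be a weak solution on $[0,T]$.

{\rm(i)} After a change on a null set of times, $(U,v,\eta)$ is weakly continuous in $\cH\times H^2_0$ and attains the initial data.

{\rm(ii)} Let $\varphi\in L^\infty V_2$ and $\psi=\gamma\varphi$, with $\partial_t\varphi,\partial_t\psi\in L^2L^2$. Then $(M_HU,\varphi)+m(v,\psi)$ is absolutely continuous, and
\begin{equation}\label{ref}
\begin{split}
\frac d{dt}\big[(M_HU,\varphi)+m(v,\psi)\big]&+a_H(U,\varphi)+a_D(v,\psi)+a_S(\eta,\psi)+n_H(U,\varphi)\\
&=\langle F,\varphi\rangle+(M_HU,\partial_t\varphi)+m(v,\partial_t\psi).
\end{split}
\end{equation}

{\rm(iii)} For fixed $\varphi\in V$, the function $(M_H\varphi,\varphi)$ is absolutely continuous. Its derivative is a quadratic form $\dot M[\varphi]$ with $|\dot M[\varphi]|\lesssim\|\varphi\|_V^2$, and $\dot M[U]=-2n_H(U,U)$.
\end{lemma}

\begin{proof}
Let $\omega$ be the vorticity of $\u$. We use $(\u\cdot\nabla)\u=\frac12\nabla|\u|^2+\omega(-u_2,u_1)$ and integrate by parts. The boundary terms cancel, which gives $b(\u,\q)=\int\omega(u_1q_2-u_2q_1)$.

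Take $\varphi$ in the last dense class of Lemma~\ref{lem:lift}, extended by $(0,\gamma\varphi)$ to $y>1$. Let $H^\varepsilon$ be a time mollification of $H$ and put $\q^\varepsilon=\cP_{H^\varepsilon}\varphi$. For $\theta\in C^1_c([0,T))$ and small $\varepsilon$, the pair $(\theta\q^\varepsilon,\theta\gamma\varphi)$ is a test pair. Differentiating the stream function we find
\[
\partial_t\q^\varepsilon=-(\partial_r,-\partial_z)g^\varepsilon,\qquad g^\varepsilon=q_1^\varepsilon\,r\,\partial_tH^\varepsilon/H^\varepsilon .
\]
The function $g^\varepsilon$ vanishes on the axis and near the wall, and $u_2=0$ on the sides. Therefore $-(\u,\partial_t\q^\varepsilon)=\int\omega g^\varepsilon$.

We have $H^\varepsilon\to H$ in $C([0,T];C^1)\cap L^4H^2$ and $\partial_tH^\varepsilon\to v$ in $L^4L^2$. So we may let $\varepsilon\to0$ in \eqref{weak}. After a change of variables, and by Lemma~\ref{lem:korn}, we obtain \eqref{ref} for this $\varphi$ in the sense of distributions, with the correct initial value. By density the same holds for all $\varphi\in V_2$. Since $M_H$ is continuous in time with values in $L^\infty(\Omega)$, (i) follows. The product rule gives (ii) for $\varphi\in C^1([0,T];V_2)$, and mollification of $\varphi$ in time gives (ii) in general.

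The transport theorem on $\Omega_{H^\varepsilon}$ and the same formula for $\partial_t\q^\varepsilon$ give, in the limit,
\[
\dot M[\varphi]=-2\rho_f\int_\Omega\omega_H(\varphi)\,yv\varphi_1+\rho_f\int_0^Lv(\gamma\varphi)^2 .
\]
This form is bounded by $C\|v\|\|\varphi\|_V^2$, so the formula extends to all $\varphi\in V$. This proves (iii).
\end{proof}

By (i), and by multiplying test pairs with cutoffs in time, a weak solution can be restarted from its state at any time, and consecutive weak solutions can be glued together.

\section{The linear problem with frozen geometry}\label{sec:linear}

\subsection{Half a derivative in time}

For functions of $t\in\R$ let $Y=H^{1/2}(\R;L^2(\Omega))$ and $X=Y\cap L^2(\R;\cV)$. A hat denotes the Fourier transform in time, with variable $\lambda$, and we put $s=1+i\lambda$. Set
\[
\|\varphi\|_s^2=|s|\|\varphi\|^2+\|\varphi\|_\cV^2,
\]
and let $\|\cdot\|_{s,*}$ be the dual norm. Then $\|W\|_X^2\simeq\int\|\hat W\|_s^2\,d\lambda$ and $\|G\|_{X'}^2\simeq\int\|\hat G\|_{s,*}^2\,d\lambda$.

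Write $\Delta_\tau g=g(\cdot+\tau)-g$. For $0\le\varepsilon<1$ define
\[
\|g\|_{Y,\varepsilon}^2=\|g\|_{L^2L^2}^2+\int_{\varepsilon<|\tau|<1}\|\Delta_\tau g\|_{L^2L^2}^2\frac{d\tau}{\tau^2}=\int w_\varepsilon(\lambda)\|\hat g\|^2\,d\lambda .
\]
The weight $w_\varepsilon$ is bounded for $\varepsilon>0$, and $w_\varepsilon\uparrow w_0\simeq|s|$ as $\varepsilon\to0$. For a coefficient $K(t,z,y)$ put
\[
\mn K=\|K\|_{L^\infty}+\sup_{0<|\tau|\le1}|\tau|^{-8/15}\|\Delta_\tau K\|_{L^4_tL^2_zL^\infty_y}.
\]
This norm is submultiplicative, and smooth functions of coefficients with bounded norm again have bounded norm. Finally, for a displacement $\zeta$ on $(0,T)$ let
\[
N_T(\zeta)=\|\zeta\|_{L^6H^2}+\|\partial_t\zeta\|_{L^6L^2}+\|\partial_t\zeta\|_{L^2H^{1/2}} .
\]
If $\zeta(0)=0$, we denote by $\bar\zeta$ its even extension about $t=T$, set equal to zero outside $(0,2T)$.

\begin{lemma}\label{lem:mult}
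{\rm(i)} $X\subset L^4Z$. In particular, if $|\langle G(t),\varphi\rangle|\le g_1(t)\|\varphi\|_\cV+g_2(t)\|\varphi\|_Z$, then $\|G\|_{X'}\lesssim\|g_1\|_{L^2}+\|g_2\|_{L^{4/3}}$.

{\rm(ii)} $\|Kg\|_{Y,\varepsilon}\lesssim\|K\|_{L^\infty}\|g\|_{Y,\varepsilon}+\mn K\,\|g\|_{L^4Z}$, uniformly in $\varepsilon\ge0$.

{\rm(iii)} If $T\le1$ and $\zeta(0)=0$, then $\mn{\bar\zeta}+\mn{\bar\zeta'}+\|\zeta''\|_{L^4(0,T;L^2)}\lesssim T^{1/30}N_T(\zeta)$.
\end{lemma}

\begin{proof}
(i) We have $|s|^{2/3}\|\varphi\|^2_{H^{1/3}}\lesssim\|\varphi\|_s^2$. Hence $X\subset H^{1/3}(\R;H^{1/3})\subset L^6H^{1/3}$, and the second inequality in \eqref{GN} applies.

(ii) Write $\Delta_\tau(Kg)=K(\cdot+\tau)\Delta_\tau g+(\Delta_\tau K)g$. The last term is at most $|\tau|^{8/15}\mn K\,\|g\|_{L^4Z}$ in $L^2L^2$, and $8/15>1/2$.

(iii) Let $N=N_T(\zeta)$, fix $t$, and let $A_\tau$ be the mean of $\bar\zeta$ over $(t-\tau,t)$. H\"older's inequality gives
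\[
\|A_\tau\|_{H^2}\lesssim\tau^{-1/6}N,\qquad\|A_\tau-\bar\zeta(t)\|\lesssim\tau^{5/6}N,\qquad\|\bar\zeta(t)\|\lesssim T^{5/6}N .
\]
By interpolation, $\|A_T\|_{H^{8/5}}\lesssim T^{1/30}N$ and $\|A_\tau-A_{\tau/2}\|_{H^{8/5}}\lesssim\tau^{1/30}N$. Summing over $\tau=2^{-j}T$ we get $\|\bar\zeta(t)\|_{C^1}\lesssim T^{1/30}N$.

Next, $\|\partial_t\bar\zeta\|_{L^4H^{1/8}}\lesssim N$ by interpolation, and $\|\bar\zeta\|_{L^4H^2}\lesssim T^{1/12}N$. Therefore
\[
\|\Delta_\tau\bar\zeta\|_{L^4H^1}\lesssim\|\Delta_\tau\bar\zeta\|_{L^4H^{1/8}}^{8/15}\|\Delta_\tau\bar\zeta\|_{L^4H^2}^{7/15}\lesssim|\tau|^{8/15}T^{7/180}N .\qedhere
\]
\end{proof}

Let a weak solution be given on $[0,T]$ with $T\le1$. Then $N_T(\eta-\eta_0)\lesssim1$. We extend $H$ to all $t\in\R$ as $H_0+\overline{\eta-\eta_0}$, and write $M_0=M_{H_0}$, $a_0=a_{H_0}$. If $\tilde\eta$ is the displacement of a second weak solution with the same data, then (iii) and the mean value theorem give
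\begin{equation}\label{Msmall}
\mn{M_H-M_0}\lesssim T^{1/30},\qquad\mn{M_H-M_{\tilde H}}\lesssim T^{1/30}N_T(\eta-\tilde\eta).
\end{equation}

\subsection{The resolvent estimate}

Put $\partial=\partial_t+1$. We look for $(W,\zeta)\in L^2\cV\times L^2H^2_0$ such that $\partial\zeta=\gamma W$ and, for all $\varphi\in V_2$,
\begin{equation}\label{lin}
\partial\big[(M_0W+f,\varphi)+m(\gamma W,\gamma\varphi)\big]+a_0(W,\varphi)+a_D(\gamma W,\gamma\varphi)+a_S(\zeta,\gamma\varphi)=\langle G,\varphi\rangle
\end{equation}
in the sense of distributions in time.

\begin{proposition}\label{prop:lin}
Let $G\in X'$.

{\rm(a)} If $f\in L^2L^2$, every solution on $\R$ satisfies $\|\hat W\|_s^2\lesssim|s|\|\hat f\|^2+\|\hat G\|_{s,*}^2$ for almost every $\lambda$.

{\rm(b)} If $f\in Y$, there is a solution on $\R$, and
\[
\|W\|_X+\|\gamma W\|_{L^6(0,1;L^2)}+\|\zeta\|_{L^6(0,1;H^2)}\lesssim\|f\|_Y+\|G\|_{X'} .
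\]

{\rm(c)} A solution on $(-\infty,T)$ with $f=0$ and $G=0$ vanishes.
\end{proposition}

\begin{proof}
(a) Put $\xi=\gamma\hat W=s\hat\zeta\in H^2_0$. For almost every $\lambda$ and all $\varphi\in V_2$,
\begin{equation}\label{res}
s(M_0\hat W,\varphi)+sm(\xi,\gamma\varphi)+s^{-1}a_S(\xi,\gamma\varphi)+a_0(\hat W,\varphi)+a_D(\xi,\gamma\varphi)=\langle\hat G,\varphi\rangle-s(\hat f,\varphi).
\end{equation}
The right-hand side is at most $g\|\varphi\|_s$ in modulus, where $g=|s|^{1/2}\|\hat f\|+\|\hat G\|_{s,*}$. Taking $\varphi=\hat W$ and real parts gives
\begin{equation}\label{res1}
\|\hat W\|_\cV^2+a_S(\hat\zeta,\hat\zeta)\lesssim g\|\hat W\|_s .
\end{equation}

Let $\Pi$ be the spectral projection of $A_S$ onto the eigenvalues not exceeding $m|s|^2$. We now take
\[
\varphi=\hat W-\Lambda(1-\Pi)\xi,\qquad\text{so that }\gamma\varphi=\Pi\xi .
\]
By \eqref{spectral}, $\|(1-\Pi)\xi\|_{1/2}\lesssim\|\xi\|_{1/2}$ and $\|(1-\Pi)\xi\|_{-1/2}\lesssim|s|^{-1/2}\|\xi\|_{1/2}$. Moreover, $1-\Pi$ is a contraction for $a_S$. Lemma~\ref{lem:lift} therefore gives $\|\hat W-\varphi\|_s\lesssim\|\hat W\|_\cV$ in both cases.

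Divide \eqref{res} by $s$ and take real parts. The terms $m\|\Pi\xi\|^2+s^{-2}a_S(\Pi\xi,\Pi\xi)$ have nonnegative real part, by the choice of $\Pi$. Also ${\rm Re}\,(M_0\hat W,\varphi)\ge c\|\hat W\|^2-C\|\hat W-\varphi\|^2$. We obtain
\[
|s|\|\hat W\|^2\lesssim\|\hat W\|_\cV^2+g\|\hat W\|_s .
\]
Together with \eqref{res1}, this shows that $\|\hat W\|_s\lesssim g$.

(b) For each $s$ the form on the left of \eqref{res} is coercive on $V_2$. The Lax-Milgram lemma, (a) and \eqref{res1} give a solution with the stated bound in $X$.

Let a subscript $\varepsilon$ denote mollification in time. Then $W_\varepsilon$ takes values in $V_2$ and may be used as a test function. With $2e_\varepsilon=(M_0W_\varepsilon,W_\varepsilon)+m\|\gamma W_\varepsilon\|^2+a_S(\zeta_\varepsilon,\zeta_\varepsilon)$ we get
\begin{equation}\label{elin}
\frac{de_\varepsilon}{dt}\le\langle(G-\partial f)_\varepsilon,W_\varepsilon\rangle .
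\end{equation}
Let $0\le k\in C_c^\infty(0,1)$ and $\theta(t)=\int_t^\infty k$. Young's inequality gives $\|\Delta_\tau\theta\|_{L^4}\le|\tau|^{7/12}\|k\|_{L^{3/2}}$, so $\mn\theta\lesssim\|k\|_{L^{3/2}}$. Multiplying \eqref{elin} by $\theta$ and using Lemma~\ref{lem:mult}, we find
\[
\int ke_\varepsilon\lesssim\|G-\partial f\|_{X'}\|\theta W_\varepsilon\|_X\lesssim(\|G\|_{X'}+\|f\|_Y)^2\|k\|_{L^{3/2}} .
\]
By duality this bounds $e_\varepsilon$ in $L^3(0,1)$. Letting $\varepsilon\to0$ proves (b).

(c) By \eqref{elin}, $e_\varepsilon$ is nonincreasing. It is also nonnegative and integrable near $-\infty$, so it is zero.
\end{proof}

\section{Uniqueness and continuous dependence}\label{sec:unique}

\subsection{Time regularity of weak solutions}

\begin{proposition}\label{prop:reg}
There is $T_0\in(0,1]$, depending only on the bounds listed after Theorem~\ref{thm:MC}, with the following property. If $(\u,\eta)$ is a weak solution on $[0,T_1]$ and $T_1\le T_0$, then there is $W\in X$ with $W=e^{-t}U$ on $(0,T_1/2)$. Its norm is controlled by those bounds and by $T_1$. For $t<0$, it depends only on the initial data.
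\end{proposition}

\begin{proof}
We first continue the solution to negative times. Galerkin's method gives a solution $(U^\flat,\eta^\flat)$ on $(0,1)$, with the usual energy bounds, of the linear system
\[
\frac d{dt}\big[(M_0U^\flat,\varphi)+m(\gamma U^\flat,\gamma\varphi)\big]+a_0(U^\flat,\varphi)+a_D(\gamma U^\flat,\gamma\varphi)+a_S(\eta^\flat,\gamma\varphi)=0,\qquad\partial_t\eta^\flat=\gamma U^\flat,
\]
with data $(U_0,v_0,-\eta_0)$. For $-1<t<0$ set $U(t)=U^\flat(-t)$ and $\eta(t)=-\eta^\flat(-t)$. Put $M=M_0+K$, where $K=M_H-M_0$ is the coefficient in \eqref{Msmall} with $T=T_1$. Thus $K=0$ for $t<0$. On $(-1,T_1)$ we have $\partial_t\eta=\gamma U=v$ and
\[
\frac d{dt}\big[(MU,\varphi)+m(v,\gamma\varphi)\big]+a_0(U,\varphi)+a_D(v,\gamma\varphi)+a_S(\eta,\gamma\varphi)=\langle G_1,\varphi\rangle .
\]
Here $G_1=F-n_H(U,\cdot)-(a_H-a_0)(U,\cdot)$ for $t>0$, and $G_1=2a_0(U,\cdot)+2a_D(v,\gamma\,\cdot)$ for $t<0$. By \eqref{nbound} and Lemma~\ref{lem:mult}(i), $G_1\in X'$.

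Choose $\chi\in C_c^\infty(-1,T_1)$ equal to $1$ on $[0,T_1/2]$ and fixed once and for all on $t<0$. Write $\dot\chi$ for its derivative, and set
\[
W=e^{-t}(\chi U+\dot\chi\Lambda\eta),\qquad\zeta=e^{-t}\chi\eta .
\]
This pair solves \eqref{lin} on $\R$ with $f=KW-e^{-t}\dot\chi M\Lambda\eta$ and
\[
e^t\langle G,\varphi\rangle=\chi\langle G_1,\varphi\rangle+m(\partial_t(\dot\chi\eta),\gamma\varphi)+\dot\chi\big[(MU,\varphi)+m(v,\gamma\varphi)+a_0(\Lambda\eta,\varphi)+a_D(\eta,\gamma\varphi)\big].
\]
We have $G\in X'$ and $W\in L^2\cV\cap L^4Z$. Also $e^{-t}\dot\chi\Lambda\eta\in X$, because $\Lambda\eta\in L^\infty\cV$ and $\Lambda v\in L^\infty L^2$.

Multiply the inequality of Proposition~\ref{prop:lin}(a) by $w_\varepsilon/|s|\lesssim1$ and integrate in $\lambda$. By Lemma~\ref{lem:mult}(ii),
\[
\|W\|_{Y,\varepsilon}\lesssim\|f\|_{Y,\varepsilon}+\|G\|_{X'}\le C\|K\|_{L^\infty}\|W\|_{Y,\varepsilon}+C(T_1).
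\]
For $\varepsilon>0$ the norm $\|W\|_{Y,\varepsilon}$ is finite. By \eqref{Msmall}, the first term on the right can be absorbed if $T_0$ is small. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:uniq}
Two weak solutions with the same data coincide on their common interval of existence.
\end{proposition}

\begin{proof}
Let the solutions be $(U,\eta)$ and $(\tilde U,\tilde\eta)$, and write $\delta U=U-\tilde U$, and so on. By weak continuity and restarting, it suffices to prove that they agree on some interval $[0,T]$.

Fix $T_1$ for which Proposition~\ref{prop:reg} applies to both solutions, and let $\tilde W\in X$ be the extension of $e^{-t}\tilde U$. For $T\le T_1/2$, call $W\in X$ \emph{admissible} if $W=0$ for $t<0$ and $W=e^{-t}\delta U$ on $(0,T)$. Admissible functions exist, again by Proposition~\ref{prop:reg}. Put
\[
N=N_T(\delta\eta)+\inf\{\|W\|_X:W\text{ admissible}\}<\infty .
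\]
Fix an admissible $W$ and let $N_W=N_T(\delta\eta)+\|W\|_X$. The pair $e^{-t}(\delta U,\delta\eta)$, extended by zero to $t<0$, solves \eqref{lin} on $(-\infty,T)$ with
\begin{align*}
f&=(M_H-M_0)W+(M_H-M_{\tilde H})\tilde W,\\
G&=-e^{-t}{\bf 1}_{(0,T)}\big[(a_H-a_0)(\delta U,\cdot)+(a_H-a_{\tilde H})(\tilde U,\cdot)+n_H(U,\cdot)-n_{\tilde H}(\tilde U,\cdot)\big].
\end{align*}
The heights are extended from $[0,T]$ as in \eqref{Msmall}, so $f$ and $G$ are defined on all of $\R$. By \eqref{Msmall} and Lemma~\ref{lem:mult},
\[
\|f\|_Y\lesssim T^{1/30}N_W .
\]

To estimate $G$, note that \eqref{grad} implies
\[
|(a_H-a_{\tilde H})(\tilde U,\varphi)|\lesssim\|\delta\eta\|_{C^1}\|\tilde U\|_V\|\varphi\|_V+\|\delta\eta''\|\big(\|\tilde U\|_Z\|\varphi\|_V+\|\tilde U\|_V\|\varphi\|_Z\big).
\]
The same inequality holds for $(a_H-a_0)(\delta U,\varphi)$, with $\eta-\eta_0$ and $\delta U$ in place of $\delta\eta$ and $\tilde U$. By Lemma~\ref{lem:mult}(i) and (iii), both terms contribute at most $CT^{1/30}N_W$ to $\|G\|_{X'}$.

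Next let $\delta\omega=\omega_H(U)-\omega_{\tilde H}(\tilde U)$. By \eqref{grad},
\[
\|\delta\omega\|\lesssim\|\delta U\|_V+\|\delta\eta\|_{C^1}\|\tilde U\|_V+\|\delta\eta''\|\|\tilde U\|_Z ,
\]
so that $\|\delta\omega\|_{L^2(0,T;L^2)}\lesssim N_W$. Moreover,
\[
\begin{split}
|n_H(U,\varphi)-n_{\tilde H}(\tilde U,\varphi)|\lesssim{}&\Big[\|\delta\omega\|(\|U\|_Z+\|v\|)+\|\tilde U\|_V(\|\delta U\|_Z+\|\delta v\|)\Big]\|\varphi\|_Z\\
&+\|v+\tilde v\|_{L^4}\|\delta v\|\|\varphi\|_V .
\end{split}
\]
Altogether, $\|f\|_Y+\|G\|_{X'}\lesssim\varepsilon(T)N_W$, where, with norms taken over $(0,T)$,
\[
\varepsilon(T)=T^{1/30}+\|U\|_{L^4Z}+\|\tilde U\|_{L^2V}+\|v\|_{L^4L^4}+\|\tilde v\|_{L^4L^4}.
\]
This quantity tends to zero with $T$, and the implied constant does not depend on $T$.

Solve \eqref{lin} on $\R$ with these $f$ and $G$, by Proposition~\ref{prop:lin}(b). By part (c), the solution agrees with $e^{-t}(\delta U,\delta\eta)$ on $(-\infty,T)$. Its first component is therefore admissible, and the estimate in (b) gives $N\le C\varepsilon(T)N_W$. Taking the infimum over $W$ we obtain $N\le C\varepsilon(T)N$. Hence $N=0$ for small $T$.
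\end{proof}

\subsection{The energy equality}

\begin{proposition}\label{prop:energy}
Every weak solution satisfies $(U,v,\eta)\in C([0,T];\cH\times H^2_0)$ and
\begin{equation}\label{EE}
E(t)+\int_0^tD=E(0)+\int_0^t\langle F,\u\rangle,\qquad 0\le t\le T .
\end{equation}
Consequently, with $C$ depending only on $L$, $R$ and $\mu$,
\begin{equation}\label{EI}
E(t)+\frac12\int_0^tD\le E(0)+C\|P\|_{L^2(0,t)}^2 .
\end{equation}
\end{proposition}

\begin{proof}
By restarting and Proposition~\ref{prop:reg}, $U$ belongs to $X$ locally in $(0,T)$. Let $\theta\in C_c^\infty(0,T)$ and let $J$ be an even mollifier in time. Since $\gamma JU=\partial_tJ\eta\in H^2_0$, we may take $\varphi=J(\theta JU)$ in \eqref{ref}.

As $J$ tends to the identity, $\varphi\to\theta U$ in $L^2\cV\cap L^4Z$. So the terms containing $a_H$, $a_D$, $n_H$ and $F$ converge. The inertia and the elasticity of the shell give
\[
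-\frac12\int\dot\theta\,\big(m\|Jv\|^2+a_S(J\eta,J\eta)\big).
\]
The inertia of the fluid gives $\int(\partial_tJ(M_HU),\theta JU)$. The form $\int(\partial_tf,g)\,dt$ is continuous on $Y\times Y$, and by Lemma~\ref{lem:mult}(ii) we have $J(M_HU)-M_HJU\to0$ locally in $Y$. This term therefore has the same limit as
\[
-\int(M_HJU,\partial_t(\theta JU))=-\frac12\int\dot\theta\,(M_HJU,JU)+\frac12\int\theta\,\dot M[JU].
\]
By Lemma~\ref{lem:ref}(iii), the limit of the last integral cancels the contribution of $n_H$. Thus $dE/dt+D=\langle F,\u\rangle$ in the sense of distributions. Hence $E$ agrees almost everywhere with an absolutely continuous function $\tilde E$.

Weak continuity gives $E\le\tilde E$ everywhere. Conversely, fix $t_0\in[0,T]$. If $t_0=T$, first prolong the solution by Theorem~\ref{thm:MC}. By Proposition~\ref{prop:uniq}, just after $t_0$ the solution coincides with the one that Theorem~\ref{thm:MC} produces from its state at $t_0$. Hence $\tilde E(t_0)\le E(t_0)$, and \eqref{EE} follows. Weak continuity and continuity of $E$ imply strong continuity. Finally, \eqref{EI} follows from Lemma~\ref{lem:korn} and Young's inequality.
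\end{proof}

\begin{theorem}[\textbf{Main Theorem: well-posedness up to contact}]\label{thm:wp}
In both the elastic and the viscoelastic case, let the data have finite energy and let $P\in L^2_{loc}([0,\infty))$. Then there are $T^*\in(0,\infty]$ and a pair $(\u,\eta)$, which is a weak solution on $[0,T]$ for every $T<T^*$, with the following properties.
\begin{enumerate}
\item Every weak solution with these data is a restriction of $(\u,\eta)$.
\item $(U,v,\eta)\in C([0,T^*);\cX)$, and \eqref{EE} and \eqref{EI} hold.
\item If $T^*<\infty$, then $\min_zH(t,z)\to0$ as $t\to T^*$.
\item Let the initial data converge in $\cX$ and the pressures in $L^2_{loc}$, and let $T<T^*$. Then the corresponding solutions eventually exist on $[0,T]$, and they converge to $(U,v,\eta)$ in $C([0,T];\cH\times H^2_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements 1 and 2 follow from Theorem~\ref{thm:MC} and Propositions \ref{prop:uniq} and \ref{prop:energy}. By \eqref{EI} and interpolation between $L^2$ and $H^2$, the height $H$ is H\"older continuous in time with values in $C^1$. The H\"older constant depends only on the energy bound. If $T^*<\infty$, then $\min_zH$ therefore has a limit at $T^*$. If this limit were positive, we would have a weak solution on $[0,T^*]$, which Theorem~\ref{thm:MC} would prolong. This proves 3.

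For 4, denote the approximating solutions by $(U^n,\eta^n)$, and let $\delta=\min_{[0,T]\times[0,L]}H$. Their energies are uniformly bounded. By the H\"older bound and 3, there is $\tau>0$, depending only on $\delta$ and the energy bound, such that for large $n$ they exist on $[0,2\tau]$ with $H^n\ge\delta/2$. We may assume $2\tau\le T_0$. Proposition~\ref{prop:reg} then bounds $U^n$ in $H^{1/2}(0,\tau;L^2)\cap L^2(0,\tau;\cV)$.

Along a subsequence, $U^n$ converges weakly in $L^2\cV$ and strongly in $L^2L^4$, $v^n$ converges strongly in $L^2L^2$, and $\eta^n$ converges in $C([0,\tau];C^1)$ and weakly* in $L^\infty H^2$. A test pair for the limiting height is a test pair for $H^n$ when $n$ is large. We can therefore pass to the limit in \eqref{weak}. By uniqueness the limit is $(U,\eta)$, and the whole sequence converges.

By \eqref{ref}, the functions $(M_{H^n}U^n,\varphi)+m(v^n,\gamma\varphi)$ are equicontinuous for each $\varphi\in V_2$. So if $t_n\to t$, the states of the approximating solutions at $t_n$ converge weakly to the state of the limit at $t$. The right-hand sides of \eqref{EE} converge, and both terms on the left are weakly lower semicontinuous. Hence $E^n(t_n)\to E(t)$, and the states converge strongly. This is uniform convergence on $[0,\tau]$. Finitely many repetitions reach $T$.
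\end{proof}

\section{Estimates of the gap}\label{sec:gap}

Fix a weak solution on $[0,T]$ and a number $E_*$ with $E(t)+\int_0^tD\le E_*$ on $[0,T]$. \emph{From now on, constants depend only on the coefficients of the problem and on $E_*$. They do not depend on $T$ or on $\min H$.} We extend $\eta$ by zero and $H$ by $R$ to $z\in\R$, and we set
\[
I(t)=\int_0^L\Big(\frac1H+\frac H{R^2}\Big)dz\ \ge\ \frac{2L}R .
\]
Since $|\eta(z)|\le\|\eta''\|\min(z,L-z)^{3/2}$, there is a cutoff $\beta\in C_c^\infty(0,L)$, depending only on $E_*$ and the coefficients, such that $H\ge R/2$ on the support of $1-\beta$.

Estimates of the following kind appear in \cite{GH,Liu}.

\begin{lemma}\label{lem:geom}
We have $H\lesssim1$, $|H'|\lesssim H^{1/3}$ and $(\min_zH)^{-1/3}\lesssim I$. Moreover, $Q'=-v$ and
\begin{gather}
\Big\|\frac{\u}H\Big\|^2+\int_0^L\frac{v^2}H+\int_0^L\frac{Q^2}{H^3}+Q(0)^2+Q(L)^2\lesssim D,\label{diss}\\
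\frac{dI}{dt}=2\int_0^L\frac{QH'}{H^3}.\label{entropy}
\end{gather}
\end{lemma}

\begin{proof}
The bound $H\lesssim1$ is clear. Taylor's formula gives $0<H(z)+H'(z)d+\|H''\||d|^{3/2}$ for all $d$. Taking $d=\pm H(z)^{2/3}$ yields $|H'|\lesssim H^{1/3}$. Thus $H^{2/3}$ is Lipschitz. So, with $\delta=\min_zH$, we have $H\lesssim\delta$ on a subinterval of length comparable to $\delta^{2/3}$, and $I\gtrsim\delta^{-1/3}$.

On each vertical segment, $u_1$ vanishes at the top and $u_2$ at the bottom. Poincar\'e's inequality in $r$ and Lemma~\ref{lem:korn} give \eqref{diss}. Incompressibility gives $Q'=-v$. Finally, $dI/dt=\int Q'(H^{-2}-R^{-2})$, and integration by parts gives \eqref{entropy}.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $\Phi\in L^\infty(0,T;H^3)$, with $\partial_t\Phi\in L^2H^1$, be supported in ${\rm supp}\,\beta$. Put
\[
\cB=1+\|\Phi''\|^2+\int_0^L\frac{(\Phi-H')^2}{H^3}.
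\]
Suppose that $\|\Phi'\|\lesssim1$ and that, for some absolutely continuous $\Gamma\ge0$ and some $c>0$,
\begin{align}
-a_S(\eta,\Phi')-a_D(v,\Phi')&\ge\frac{d\Gamma}{dt}+c\cB-C(1+D),\label{A1}\\
|(v,\partial_t\Phi')|+D^{1/2}\big(\|\partial_t\Phi\|+\|H^{3/4}\partial_t\Phi'\|\big)&\lesssim D+D^{1/2}\cB^{1/2}.\label{A2}
\end{align}
Then $\min_{[0,T]\times[0,L]}H\gtrsim\big(I(0)+\Gamma(0)+T\big)^{-3}$.
\end{proposition}

\begin{proof}
Let $\Theta(y)=(3y-y^3)/2$, and write $\Theta_y$ for its derivative. In \eqref{ref} take $\varphi=(\Phi\Theta_y,-\Phi'\Theta)$. Then $\gamma\varphi=-\Phi'$ and $\langle F,\varphi\rangle=0$. With $y=r/H$, the field $\q=\cP_H\varphi$ is
\[
q_1=\frac{\Phi\Theta_y}H,\qquad q_2=-\Phi'\Theta+\frac{\Phi H'}H\,y\Theta_y .
\]
We have $\|\Phi\|_{L^\infty}\lesssim1$, $\|\Phi'\|_{L^\infty}\lesssim\cB^{1/4}$ and $|\q|\lesssim H^{-1}+|\Phi'|$. In particular, the momentum $\cM=\rho_f(\u,\q)-m(v,\Phi')$ satisfies $|\cM|\lesssim I^{1/2}$.

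\textbf{The leading viscous term.} Integrate by parts in $r$. Since $u_1=0$ on the wall, $\Theta_{yy}(0)=0$ and $\Theta_{yyy}=-3$, Lemma~\ref{lem:geom} gives
\[
\int_{\Omega_H}\partial_ru_1\,\partial_rq_1=3\int_0^L\frac{Q\Phi}{H^3}=\frac32\frac{dI}{dt}+O(D^{1/2}\cB^{1/2}).
\]

\textbf{The other viscous terms.} They are bounded by $CD^{1/2}S^{1/2}$, where $S=\|\partial_zq_1\|^2+\|\nabla q_2\|^2$. Direct differentiation and $|H'|\lesssim1$ give
\[
S\lesssim\|\Phi''\|^2+S_1+S_2+\Big\|\frac{\Phi^2}H\Big\|_{L^\infty}\|H''\|^2,\qquad S_1=\int_0^L\frac{\Phi'^2}H,\quad S_2=\int_0^L\frac{\Phi^2H'^2}{H^3}.
\]
Clearly $S_1\lesssim\cB^{1/2}I$. For $S_3=\int\Phi^4/H^3$, integration by parts gives
\[
S_3=\frac32\int_0^L\frac{\Phi^2\Phi'}{H^2}+\int_0^L\frac{\Phi^3(\Phi-H')}{H^3}\lesssim S_3^{1/2}(S_1+\cB)^{1/2}.
\]
Hence $S_2\lesssim S_3+\cB\lesssim S_1+\cB$. Also
\[
\Big\|\frac{\Phi^2}H\Big\|_{L^\infty}\le\int_0^L\Big|\Big(\frac{\Phi^2}H\Big)'\Big|\lesssim I^{1/2}(S_1+S_2)^{1/2}.
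\]
Therefore $S\lesssim\cB+\cB^{1/2}I$.

\textbf{The inertia of the fluid.} Returning to $\Omega_H$, and using \eqref{diss} and $\|\u\|+\|v\|\lesssim1$, we find
\begin{gather*}
|n_H(U,\varphi)|\lesssim D^{1/2}\big\|(|\u|+|v|)|\q|\big\|_{L^2(\Omega_H)}+\|v\|^2\|\Phi'\|_{L^\infty}\lesssim D+D^{1/2}\cB^{1/4},\\
|(M_HU,\partial_t\varphi)|\lesssim\|\u/H\|\,\|H\cP_H\partial_t\varphi\|\lesssim D^{1/2}\big(\|\partial_t\Phi\|+\|H^{3/4}\partial_t\Phi'\|\big).
\end{gather*}

\textbf{Conclusion.} We insert these bounds, \eqref{A1} and \eqref{A2} into \eqref{ref}:
\[
\frac d{dt}\Big(\cM+\frac{3\mu}2I+\Gamma\Big)+c\cB\le C\big(1+D+D^{1/2}\cB^{1/2}+D^{1/2}\cB^{1/4}I^{1/2}\big).
\]
By Young's inequality, the right-hand side is at most $c\cB+C(1+D+D^{2/3}I^{2/3})$. Let $I_*=\max_{[0,T]}I$, which is finite. Since $\int_0^TD^{2/3}\lesssim T^{1/3}$, integration in time gives
\[
I_*\lesssim I(0)+\Gamma(0)+T+I_*^{1/2}+T^{1/3}I_*^{2/3}.
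\]
Thus $I_*\lesssim I(0)+\Gamma(0)+T$, and Lemma~\ref{lem:geom} completes the proof.
\end{proof}

\section{The viscoelastic case}\label{sec:ve}

\begin{theorem}[\textbf{Main Theorem: the viscoelastic case}]\label{thm:ve}
Let $D_0,D_1,D_2>0$ and $P\in L^2_{loc}([0,\infty))$. If the data have finite energy and $\eta_0\in H^3(0,L)$, then $T^*=\infty$ and
\[
\min_zH(t,z)\ge c\,(1+t)^{-3}.
\]
Here $c>0$ depends only on the coefficients, on $\min H_0$, on $\|\eta_0\|_{H^3}$, and on an upper bound for $E(0)+\|P\|^2_{L^2(0,t)}$. Moreover, for each $P$, the data with $T^*=\infty$ form a dense $G_\delta$ subset of $\cX$.
\end{theorem}

\begin{proof}
Fix $T<T^*$. Let $J$ be an even mollifier in $z$ at a scale $\varepsilon\le(\min_{[0,T]\times[0,L]}H)^{3/2}$, and set
\[
g=\beta\eta',\qquad\Phi=\beta J^2g,\qquad\Gamma=\frac{D_2}2\|Jg''\|^2 .
\]
Then $\|\Phi'\|\lesssim1$. We have $\Phi-H'=\beta(J^2g-g)-(1-\beta^2)\eta'$ and $\|J^2g-g\|\lesssim\varepsilon$. Hence $\cB\lesssim1+\|Jg''\|^2$.

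For $w\in H^2_0$ write $\beta w''=(\beta w')'-\beta'w'$. The Leibniz rule and integration by parts give
\[
-(w'',\Phi''')=\big(J(\beta w')'',Jg''\big)+O\big(\|w\|_{H^2}(1+\|Jg''\|)\big).
\]
The lower-order terms $(w,\Phi')$ and $(w',\Phi'')=-(w'',\Phi')$ are $O(\|w\|_{H^2})$. We take $w=\eta$ and $w=v$, and recall that $\|v\|_{H^2}^2\lesssim D$. This gives \eqref{A1}. Since $\|\partial_t\Phi\|_{H^1}\lesssim\|v\|_{H^2}$, \eqref{A2} holds as well. Finally, $\Gamma(0)\lesssim\|\eta_0\|_{H^3}^2$.

Proposition~\ref{prop:gap} and \eqref{EI} give the lower bound on $[0,T^*)$. Statement 3 of Theorem~\ref{thm:wp} then gives $T^*=\infty$. By Statement 4, each set $\{T^*>n\}$ is open in $\cX$. It is dense, because it contains all data with $\eta_0\in H^3$. Baire's theorem gives the last claim.
\end{proof}

\begin{remark}
The hypothesis $\eta_0\in H^3$ enters only through $\Gamma(0)$, that is, through the viscous term $D_2v''''$. This term has the same order as the bending term, and one does not expect it to allow any smoothing of $\eta$. We do not know whether the hypothesis can be removed.
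\end{remark}

\section{The purely elastic case}\label{sec:el}

Now $D$ no longer controls $v$ in $H^1$, and the choice of Section~\ref{sec:ve} does not give \eqref{A2}. On a layer of height $H$, the dissipation $\int Q^2/H^3$ controls $v'=-Q''$ only at wavelengths above $H^{3/4}$. We therefore smooth the slope at that scale.

Let $\ell=\kappa H^{3/4}$ on $\R$, where $\kappa>0$ is small, and put $\|f\|_\ell^2=\|f\|^2+\|\ell^2f''\|^2$ for $f\in H^2(\R)$. In this section, integrals without limits are over $\R$.

\begin{lemma}\label{lem:weight}
There is $\kappa>0$, depending only on $E_*$ and the coefficients, such that for all $f\in H^2(\R)$,
\begin{gather}
\|\ell f'\|+\|\ell^{1/2}f\|_{L^\infty}\lesssim\|f\|_\ell,\label{w1}\\
\int f''(\ell^4f)''+\int f^2\ge\frac12\|f\|_\ell^2,\qquad\int f''(\ell^4f')'+\int f^2\ge\frac12\|f\|_\ell^2,\label{w2}\\
|(v,f')|\lesssim D^{1/2}\|f\|_\ell .\label{w3}
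\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geom}, $|\ell'|\lesssim\kappa$, so we may assume $|\ell'|\le1$. The identities
\[
\int\ell^2f'^2=-\int\ell^2ff''-2\int\ell\ell'ff',\qquad(\ell f^2)'=\ell'f^2+2\ell ff'
\]
give \eqref{w1} with an absolute constant. Next, since $H'^2\lesssim H^{2/3}$,
\[
|(\ell^4)'|\lesssim\kappa\ell^3,\qquad|(\ell^4)''|\lesssim\kappa^2\ell^2\big(1+H^{1/2}|H''|\big).
\]
Also $\|H^{1/2}f\|_{L^\infty}\lesssim\kappa^{-1/2}\|f\|_\ell$ by \eqref{w1}. Hence $\int(\ell^4)'f'f''$ and $\int(\ell^4)''ff''$ are both $O(\kappa\|f\|_\ell^2)$, which proves \eqref{w2} for small $\kappa$.

With $\kappa$ now fixed, write $(v,f')=\int_0^LQf''-[Qf']_0^L$. Since $\ell$ is constant outside $(0,L)$, we have $|f'(0)|+|f'(L)|\lesssim\|f\|_\ell$. So \eqref{w3} follows from \eqref{diss}.
\end{proof}

For each $t$ let $g\in H^2(\R)$ be the solution, given by the Lax-Milgram lemma, of
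\begin{equation}\label{ell}
\int g''w''+\int\frac{(g-\eta')w}{\ell^4}=0\qquad\text{for all }w\in H^2(\R).
\end{equation}
Thus $\ell^4g''''+g=\eta'$, and $g\in H^5(\R)$. Put $\cB_0=\|g''\|^2+\|(g-\eta')/\ell^2\|^2$.

\begin{lemma}\label{lem:slope}
We have $g\in L^\infty H^3\cap W^{1,\infty}H^2$, and
\[
\|g\|_\ell+\|g'\|_\ell\lesssim1,\qquad-\int\eta''g'''=\cB_0,\qquad\|\partial_tg\|_\ell\lesssim D^{1/2}+\cB_0^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $w=\ell^4g$ in \eqref{ell}. The first inequality in \eqref{w2} gives $\|g\|_\ell\lesssim\|\eta'\|$. Multiply $(\ell^4g'''')'+g'=\eta''$ by $g'$ and integrate by parts twice. The second inequality in \eqref{w2} gives $\|g'\|_\ell\lesssim\|\eta''\|$. Furthermore,
\[
-\int\eta''g'''=\int(\eta'-g)g''''+\int gg''''=\cB_0 .
\]

For the time derivative, rewrite \eqref{ell} as
\[
\kappa^4\int g''w''+\int H^{-3}gw=\frac12\int(H^{-2}-R^{-2})w' .
\]
On $[0,T]$ the height is bounded away from zero, so $H^{-3}-R^{-3}$ and $H^{-2}-R^{-2}$ are Lipschitz in time with values in $L^2$. Taking differences shows that $g$ is Lipschitz in time with values in $H^2$. The constant in this qualitative statement may depend on $\min H$. For almost every $t$, the derivative $\dot g=\partial_tg$ satisfies
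\[
\int\dot g''w''+\int\frac{\dot gw}{\ell^4}=3\int\frac{gvw}{H\ell^4}-\int\frac{vw'}{\ell^4}.
\]
Take $w=\ell^4\dot g$, for which $w'/\ell^4=\dot g'+3\eta'\dot g/H$. By Lemma~\ref{lem:weight},
\[
\frac12\|\dot g\|_\ell^2\le-\int v\dot g'+3\int\frac{(g-\eta')v\dot g}H
\lesssim D^{1/2}\|\dot g\|_\ell+\Big\|\frac{g-\eta'}{H^{3/2}}\Big\|\,\|v\|\,\|H^{1/2}\dot g\|_{L^\infty}.
\]
The last product is at most $C\cB_0^{1/2}\|\dot g\|_\ell$, which completes the proof.
\end{proof}

\begin{theorem}[\textbf{Main Theorem: the elastic case}]\label{thm:el}
Let $D_0=D_1=D_2=0$. For all data of finite energy and all $P\in L^2_{loc}([0,\infty))$, the unique weak solution is global, $T^*=\infty$, and
\[
\min_zH(t,z)\ge c\,(1+t)^{-3}.
\]
Here $c>0$ depends only on the coefficients, on $\min H_0$, and on an upper bound for $E(0)+\|P\|_{L^2(0,t)}^2$. In particular, $c$ is independent of $t$ if $P\in L^2(0,\infty)$. The problem is globally well posed in $\cX$, in the sense of Theorem~\ref{thm:wp}.
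\end{theorem}

\begin{proof}
Fix $T<T^*$. We apply Proposition~\ref{prop:gap} with $\Phi=\beta g$ and $\Gamma=0$. By Lemma~\ref{lem:slope}, $\|\Phi'\|\lesssim1$. On the support of $1-\beta$ we have $\ell\simeq1$, so the same lemma gives $\|(1-\beta)g\|_{H^3}\lesssim1$. It follows that
\[
\cB\simeq1+\cB_0,\qquad-(\eta'',\Phi''')\ge\cB_0-C .
\]
The remaining terms of $a_S(\eta,\Phi')$ are bounded by $C\|\eta\|_{H^2}\|\Phi'\|$. This proves \eqref{A1}.

By \eqref{w1} and Lemma~\ref{lem:slope},
\[
\|\partial_t\Phi\|_\ell\lesssim\|\partial_tg\|_\ell\lesssim D^{1/2}+\cB^{1/2}.
\]
Now \eqref{A2} follows from \eqref{w1} and \eqref{w3}. Proposition~\ref{prop:gap} and \eqref{EI} give the lower bound on $[0,T^*)$, and Statement 3 of Theorem~\ref{thm:wp} gives $T^*=\infty$.
\end{proof}

\begin{remark}\label{rem:per}
The proofs of uniqueness and of the bound $\min H\ge c(1+t)^{-3}$ also apply to the unforced periodic channel with a no-slip bottom and an undamped beam studied in \cite{CGH,Liu}. The bound then concerns weak solutions which satisfy the energy inequality. One takes $R$ to be the mean height and $V$ to consist of periodic fields vanishing at $y=0$. The space $H^2_0$ is replaced by the periodic $H^2$ functions of zero mean, and $\Lambda$ and $\Pi$ are defined by Fourier series. In Sections \ref{sec:gap} and \ref{sec:el} one takes $\Theta=3y^2-2y^3$ and $\beta=1$, and solves \eqref{ell} on the circle.
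\end{remark}

\end{document}
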